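\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rpp}{\mathbb R P^2}
\newcommand{\ra}{\mathbb R A}
\newcommand{\ca}{\mathbb C A}
\newcommand{\p}{\partial}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}

\title[Real Sextactic Points]{Maximal Number of Real Sextactic Points of a Plane Algebraic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For a non-singular real plane curve of degree $d\ge3$, the total number of
real sextactic and real inflection points is shown to be at most
$d(5d-11)$. The maximal number of real sextactic points is found in every
degree.
\end{abstract}

\maketitle

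\section{Introduction}\label{s1}

\subsection{Sextactic Points}\label{s1.1}
Let $A$ be a non-singular plane projective curve of degree $d\ge3$, and let
$\ca$ be the set of its complex points. The tangent line at $p\in\ca$ meets
$A$ at $p$ with some multiplicity $k(p)+2$. If $k(p)>0$, then $p$ is an
{\it inflection point.\/} By Pl\"ucker's formula,
\begin{equation}\label{plucker}
\sum_{p\in\ca}k(p)=3d(d-2).
\end{equation}
If $k(p)=0$, exactly one conic meets $A$ at $p$ with multiplicity at least
5. This {\it osculating conic\/} is non-singular. Denote the multiplicity by
$m(p)+5$. If $m(p)>0$, then $p$ is a {\it sextactic point\/} of multiplicity
$m(p)$. Cayley \cite{C} found that a generic curve of degree $d$ has
$3d(4d-9)$ sextactic points.

\subsection{How Many of Them Can Be Real}\label{s1.2}
From now on $A$ is real, and $\ra$ is the set of its real points. In an
affine chart, the real sextactic points are the critical points of the
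affine curvature of $\ra$.

Klein \cite{K} proved that at most $d(d-2)$ inflection points are real. This
is one third of \eqref{plucker}. Modern treatments are given in \cite{V} and
\cite{W}. For sextactic points, the case of cubics goes back to Steiner and
Pl\"ucker: 3 or 9 of the 27 points are real. Thorbergsson and Umehara
\cite{TU} obtained optimal lower bounds for simple closed curves. They
pointed out \cite[Section 1]{TU} that no counterpart of Klein's upper bound
seemed to be known for sextactic points. A similar question about the
critical points of the Euclidean curvature is posed in \cite{PRS}.

We prove such a counterpart and show that it is sharp.

\subsection{Main Result}\label{s1.3}
{\it
Let $A$ be a non-singular real plane projective curve of degree $d\ge3$. Let
$s(A)$ be the number of its real sextactic points, counted with
multiplicities, and let $\iota(A)$ be the number of its distinct real
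inflection points. Then
\begin{equation}\label{main}
s(A)+\iota(A)\le d(5d-11).
\end{equation}
The maximal number of distinct real sextactic points on such a curve is
$d(5d-11)$ for even $d$, and $d(5d-11)-3$ for odd $d$.
}

In degrees $3,4,5,6$ the maxima are $9,36,67,114$.

\subsection{Comparison with Klein's Bound}\label{s1.4}
Inflection points and sextactic points together are the ramification points
of the linear series cut on $A$ by conics. A generic curve has $3d(5d-11)$
of them, so \eqref{main} says that at most one third of them are real. If
Klein's bound is attained, then $s(A)\le d(4d-9)$, which is one third of
Cayley's number. Without this assumption, more than a third of the sextactic
points can be real in every degree $d\ge4$. The largest possible proportion
tends to $5/12$ as $d$ grows.

\subsection{Outline of Proof and Plan of Paper}\label{s1.5}
Consider the imaginary points $p\in\ca$ for which some real conic with
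non-empty real part meets $A$ with multiplicity at least 3 at both $p$ and
$\bar p$. Together with $\ra$, they form a graph on $\ca$, which branches at
each real sextactic point. Along an edge of the graph the conics are nested.
This extends to imaginary points the Tait--Kneser theorem for osculating
conics, which is due to Mukhopadhyaya; see \cite[Lemma 2.3]{TU} and
\cite{GTT}. A nested family cannot close up. This bounds the number of disks
in the complement of the graph, and \eqref{main} follows by counting the
Euler characteristic of $\ca$. The graph is used in the same spirit as the
preimage of the real line under a real rational function in \cite{EG} and
\cite{O}.

The extremal curves are built by adding one conic at a time, as in Hilbert's
construction \cite{H}. The smoothing of the nodes is chosen to produce
nested convex ovals.

The conics are studied in Section \ref{s2} and the graph in Section
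\ref{s3}. Section \ref{s4} contains the construction, and Section \ref{s5}
assembles the proof.

\section{Digression on Conics through Conjugate Points}\label{s2}

\subsection{Phase of a Point}\label{s2.1}
Let $\Sigma\subset\ca$ consist of all inflection points and all imaginary
points with real tangent line. A real line tangent at an imaginary point $p$
is also tangent at $\bar p$. There are finitely many double tangents, so
$\Sigma$ is finite.

Let $z$ be a local coordinate on $\ca$, and let $f(z)\in\C^3\sminus0$ be a
holomorphic lift of the curve. Put
$$W=\det(f,f',f''),\qquad F=\det(f,f',\bar f),\qquad
H=-\frac{W\bar F}{2F^2}.$$
The zeros of $W$ are the inflection points. At an imaginary point $p$, the
function $F$ vanishes if and only if the tangent line contains $\bar p$,
that is, if it is real. So $H$ is finite and non-zero at imaginary points
outside $\Sigma$.

Neither a change of the lift nor a real linear transformation of $\C^3$
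affects $H$. A change of the local coordinate multiplies $H$ by a positive
function. Hence the {\it phase\/}
$$\theta=\arg H=\pi+\arg W-3\arg F\in\R/2\pi\Z$$
is a well-defined function on $\ca\sminus(\ra\cup\Sigma)$.

If $A$ is given by $w=\varphi(z)$ in real affine coordinates $(z,w)$, we may
take $f=(1,z,\varphi)$. Then
\begin{equation}\label{graph}
W=\varphi'',\qquad F=\bar\varphi-\varphi-(\bar z-z)\varphi'.
\end{equation}

\subsection{Phase near a Real Point}\label{s2.2}
Write $z=x+iy$, and denote divided differences by square brackets. Near a
real point, $\overline{\varphi(z)}=\varphi(\bar z)$, so \eqref{graph} gives
$F=-4y^2F_0$ with $F_0=\varphi[z,z,\bar z]$. Therefore
\begin{equation}\label{phase}
\theta=\arg W-3\arg F_0 .
\end{equation}
For $y=0$ the number $F_0=W/2$ is real. Thus $\theta$ extends to a real
analytic function on $\ca\sminus\Sigma$ which vanishes on
$\ra\sminus\Sigma$.

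Let $q\in\ra\sminus\Sigma$ and $m=m(q)$. After a real projective
transformation, $q$ is the origin and the osculating conic is $w=z^2$. Then
\begin{equation}\label{normal}
\varphi(z)=z^2+\beta z^{m+5}+\dots,\qquad\beta\ne0 .
\end{equation}

\begin{lemma}\label{L1}
Near $q$, the zero set of $\theta$ consists of an arc of $\ra$ and $m$ other
smooth arcs through $q$, all with distinct tangents. If $m=0$, then
$\theta=-4\beta y^3(1+O(|z|))$.
\end{lemma}

\begin{proof}
Put $g=\varphi-z^2$. Then $W/2=1+g[z,z,z]$ and $F_0=1+g[z,z,\bar z]$. Both
divided differences are $O(|z|^{m+3})$. By \eqref{phase}, up to an error
$O(|z|^{2m+6})$,
\begin{align*}
2i\theta&=g[z,z,z]-3g[z,z,\bar z]+3g[z,\bar z,\bar z]-g[\bar z,\bar z,\bar z]\\
&=(z-\bar z)^3\,g[z,z,z,\bar z,\bar z,\bar z].
\end{align*}
The last divided difference, applied to $z^{m+5}$, is the coefficient
$h_m(x,y)$ of $t^m$ in
$$(1-zt)^{-3}(1-\bar zt)^{-3}=(1-2xt+|z|^2t^2)^{-3}.$$
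Hence $\theta=-4\beta y^3h_m+O(|z|^{m+4})$.

In particular, $\theta$ vanishes to order at least 3 at every point of
$\ra\sminus\Sigma$. So $\theta/y^3$ is analytic, and its lowest homogeneous
part is $-4\beta h_m$. The generating function above shows that
$h_m=|z|^mC_m^{(3)}(x/|z|)$, where $C_m^{(3)}$ is the Gegenbauer polynomial.
This orthogonal polynomial has $m$ simple roots in $(-1,1)$. Thus $h_0=1$,
and for $m>0$ the form $h_m$ is a product of $m$ pairwise non-proportional
real linear forms, none proportional to $y$. The lemma follows.
\end{proof}

\subsection{Conic of a Point with Zero Phase}\label{s2.3}
Let $p\notin\Sigma$ be an imaginary point. Consider the linear forms
$$T=\det(f,f',\cdot\,),\qquad\bar T=\det(\bar f,\bar f',\cdot\,),\qquad
L=i\det(f,\bar f,\cdot\,),$$
with $f$ and $f'$ evaluated at $p$. They define the tangents at $p$ and
$\bar p$ and the line joining these points. The form $L$ is real. Since
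$F\ne0$, the three forms are linearly independent. Using them as
coordinates, we see that the quadratic forms vanishing on $A$ to order at
least 2 at both $p$ and $\bar p$ are the linear combinations of $T\bar T$
and $L^2$. Put
$$K_p=HL^2-T\bar T .$$

Let $z$ be the coordinate of $p$, and write $\p=\p/\p z$. As $u\to0$,
\begin{align*}
T(f(z+u))&=\tfrac12Wu^2+\tfrac16W'u^3+O(u^4),\\
\bar T(f(z+u))&=\bar F+u\,\p\bar F+O(u^2),\\
L(f(z+u))&=-i\bigl(Fu+\tfrac12u^2\,\p F\bigr)+O(u^3).
\end{align*}
Moreover, $2i\,\p\theta=W'/W+3\,\p\bar F/\bar F-3\,\p F/F$. In
$K_p(f(z+u))$ the terms with $u^2$ cancel, and we get
\begin{equation}\label{contact}
K_p(f(z+u))=\tfrac{2i}3\,HF^2\,\p\theta\;u^3+O(u^4).
\end{equation}

Suppose that $\theta(p)=0$, that is, $H>0$. Then $K_p$ is a real quadratic
form of signature $(1,2)$. It defines a non-singular real conic meeting $A$
with multiplicity at least 3 at both $p$ and $\bar p$. The disk bounded by
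this conic in $\rpp$ is $\{K_p>0\}$.

For $p\in\ra\sminus\Sigma$, let $K_p$ be a real quadratic form defining the
osculating conic, again positive on the disk bounded by the conic. For every
zero $p$ of $\theta$, denote by $\alpha(p)$ the area of $\{K_p>0\}$ in the
standard metric of $\rpp$.

\begin{lemma}\label{L2}
The function $\alpha$ is continuous on the zero set of $\theta$.
\end{lemma}

\begin{proof}
We only need to consider imaginary zeros $p_n$ tending to a point
$q\in\ra\sminus\Sigma$. The conic $K_{p_n}=0$ meets $A$ with multiplicity at
least 3 at each of the two points $p_n$ and $\bar p_n$. So every limit of
these conics meets $A$ at $q$ with multiplicity at least 6, and hence is the
osculating conic. The latter is non-singular, so the areas converge.
\end{proof}

\subsection{Motion of the Conic}\label{s2.4}
Let $z(t)$ be a smooth path of imaginary zeros of $\theta$. Let $K_t$ be the
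corresponding forms, and let a dot denote $d/dt$. Differentiate
\eqref{contact} with respect to $t$, keeping $z(t)+u$ fixed:
$$\dot K_t(f(z(t)+u))=-2iHF^2\,\p\theta\,\dot z\;u^2+O(u^3).$$
The form $\dot K_t$ is real, so it vanishes to order at least 2 at the
conjugate point as well. Hence $\dot K_t=aK_t+bL^2$ with real $a$ and $b$.
Comparing the coefficients of $u^2$, we get $b=2iH\,\p\theta\,\dot z$. Since
$2\Re(\p\theta\,\dot z)=d\theta(\dot z)=0$, this means that
\begin{equation}\label{motion}
\dot K_t=aK_t+H\,d\theta(i\dot z)\,L^2 .
\end{equation}

Now let the path be real. At a point $q$ with $m(q)=0$, use the coordinates
\eqref{normal} and take $K_q=w-z^2$. The restrictions of $K_t$ and
$\dot K_t$ to $A$ are then $\beta z^5+\dots$ and
$-5\beta\dot z\,z^4+\dots$. The polynomials of degree at most 2 vanishing on
$A$ to order at least 4 at $q$ are spanned by $K_q$ and $w^2$. Hence, at
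$q$,
\begin{equation}\label{motionreal}
\dot K_t=aK_t-5\beta\dot z\,w^2 .
\end{equation}

\section{Zero Set of the Phase}\label{s3}

\subsection{Oriented Graph}\label{s3.1}
The zero set of $\theta$ is semialgebraic. It contains no imaginary arc
along which $d\theta=0$. Indeed, by \eqref{motion} the conic would be
constant along such an arc, and would meet $A$ in infinitely many points.
Thus the zero set has dimension at most 1, and it contains only finitely
many imaginary critical points of $\theta$.

Remove its isolated points and add $\Sigma$. The result is a finite graph
$\Gamma\subset\ca$. Choose a finite set of vertices containing $\Sigma$, the
real sextactic points, the imaginary critical points of $\theta$ on
$\Gamma$, and at least one point of each component of $\Gamma$.

Near a point of $\Gamma\sminus\Sigma$ we regard $\theta$ as a small real
number. It changes sign across every edge. For imaginary edges this holds
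because $d\theta\ne0$, and for real ones by Lemma \ref{L1}. Orient each edge
so that $\theta>0$ on its left, with respect to the complex orientation of
$\ca$.

\begin{lemma}\label{L3}
Around each vertex outside $\Sigma$, incoming and outgoing edges alternate.
Every directed closed walk in $\Gamma$ passes through $\Sigma$.
\end{lemma}

\begin{proof}
Around a vertex outside $\Sigma$, the signs of $\theta$ in consecutive
sectors alternate. This gives the first statement.

Move along an edge in its direction. On an imaginary edge,
$d\theta(i\dot z)>0$. On a real edge, $\beta\dot z<0$ by Lemma \ref{L1}. So
the last term in \eqref{motion} or \eqref{motionreal} is a positive multiple
of the square of a real linear form. Multiplying $K_t$ by a positive
function of $t$, we can make $a=0$. Then $K_{t'}-K_t$ is a non-zero positive
semidefinite form for $t'>t$. Hence $\alpha$ strictly increases along the
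edge. By Lemma \ref{L2}, a directed walk avoiding $\Sigma$ cannot close up.
\end{proof}

\subsection{Where the Phase Is Undefined}\label{s3.2}
Split $\Sigma$ into three parts: the set $\Sigma_1$ of imaginary inflection
points with imaginary tangent, the set $\Sigma_2$ of imaginary points with
real tangent, and the set $\Sigma_3$ of real inflection points.

The {\it index\/} of $v\in\Sigma$ is the degree of the restriction of
$\theta$ to a small positively oriented circle around $v$. It equals the
number of outgoing edges at $v$ minus the number of incoming ones.

\begin{lemma}\label{L4}
Let $v\in\Sigma$ and $k=k(v)$.
\begin{enumerate}
\item If $v\in\Sigma_1$, the index is $k$ and all edges at $v$ are outgoing.
\item If $v\in\Sigma_2$, the index is $-(2k+3)$ and all edges at $v$ are
incoming.
\item If $v\in\Sigma_3$, the index is $-2k$ and at most $2k-2$ edges at $v$
are outgoing.
\end{enumerate}
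\end{lemma}

\begin{proof}
Let $z_0$ be the coordinate of $v$, and consider the circle
$z=z_0+\rho e^{it}$ with small $\rho$. The holomorphic function $W$ has a
zero of order $k$ at $z_0$.

(1) Here $F(z_0)\ne0$. Hence $d\theta/dt=k+O(\rho)>0$.

(2) Choose real affine coordinates in which the tangent is $w=0$. Then
$z_0\notin\R$, and $\varphi$ has a zero of order $k+2$ at $z_0$. By
\eqref{graph},
$$F=\varphi'\cdot\Bigl(z-\bar z+\frac{\bar\varphi-\varphi}{\varphi'}\Bigr).$$
The second factor tends to $z_0-\bar z_0\ne0$ as $\rho\to0$, and its
derivative with respect to $t$ is $O(\rho)$. Hence
$d\theta/dt=k-3(k+1)+O(\rho)<0$.

(3) Choose real affine coordinates with $z_0=0$ and
$\varphi=z^{k+2}+\dots$. The lowest homogeneous part of $F_0$ is
$$\sum_{j=0}^k(j+1)z^j\bar z^{k-j}=\bar z^k\,S'(z/\bar z),\qquad
S(\zeta)=1+\zeta+\dots+\zeta^{k+1}.$$
The roots of $S$ are simple and lie on the unit circle. By the Gauss--Lucas
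theorem, all $k$ roots of $S'$ lie in the open unit disk. So this
homogeneous part does not vanish for $z\ne0$, and its winding number is
$-k+2k=k$. By \eqref{phase}, the index of $v$ is $k-3k=-2k$.

The points of the circle where $\theta\in\{0,\pi\}$ are the zeros of the
analytic function $E=\Im(W\bar F_0^3)$. The lowest homogeneous part of
$W\bar F_0^3$ has degree $4k$ and non-zero winding number, so it is not
real-valued. Thus $E$ has order exactly $4k$ at $v$. By the proof of Lemma
\ref{L1}, $E$ is divisible by $y^3$. The quotient has order $4k-3$, and
therefore has at most $2(4k-3)$ zeros on a small circle. Adding the two real
points, we find that $E$ has at most $8k-4$ zeros on the circle.

Since the index is $-2k$, at least $2k$ of these zeros have $\theta=\pi$. So
there are at most $6k-4$ edges at $v$. The incoming edges outnumber the
outgoing ones by $2k$. Hence at most $2k-2$ are outgoing.
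\end{proof}

The indices sum to zero, because $\theta$ is defined on all of
$\ca\sminus\Sigma$. Subtracting this relation from \eqref{plucker} and
dividing by 3, we recover Klein's formula:
\begin{equation}\label{klein}
\sum_{v\in\Sigma_2}\bigl(k(v)+1\bigr)+\sum_{v\in\Sigma_3}k(v)=d(d-2).
\end{equation}

\section{Curves Close to a Multiple Circle}\label{s4}

\subsection{Models}\label{s4.1}
In this section $t\in\R/2\pi\Z$, and
$$D=\frac d{dt}\Bigl(\frac{d^2}{dt^2}+1\Bigr)\Bigl(\frac{d^2}{dt^2}+4\Bigr).$$
The kernel of $D$ consists of the trigonometric polynomials of degree at
most 2.

Write $d=2r+\delta$ with $\delta\in\{0,1\}$. A {\it model of degree $d$\/}
is a polynomial
$$P(t,u)=u^r+a_1(t)u^{r-1}+\dots+a_r(t)$$
with the following two properties. Each $a_j$ is a real trigonometric
polynomial of degree at most $2j+\delta$. For every $t$, the polynomial has
$r$ distinct real roots $u_1(t)<\dots<u_r(t)$. Denote by $N(P)$ the total
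number of sign changes of $Du_1,\dots,Du_r$.

A lower bound on the number of sign changes of a function can be checked on
finitely many of its values. So it survives small perturbations. We use this
repeatedly.

\begin{lemma}\label{L5}
For every model $P$ of degree $d$, there is a non-singular real curve of
degree $d$ with at least $N(P)$ distinct sextactic points on its ovals.
\end{lemma}

\begin{proof}
Choose real polynomials $A_j(x,y)$ of degree at most $2j+\delta$ with
$A_j(\cos t,\sin t)=a_j(t)$. Put $Q=x^2+y^2-1$. The equation
$$Q^r+\varepsilon A_1Q^{r-1}+\dots+\varepsilon^rA_r=0$$
has degree at most $d$. Substitute
$(x,y)=\sqrt{1+\varepsilon u}\,(\cos t,\sin t)$ and divide by
$\varepsilon^r$. The equation becomes $P(t,u)+O(\varepsilon)=0$. For small
$\varepsilon>0$ it has simple roots $u_{i,\varepsilon}(t)$, which tend to
$u_i(t)$ with all derivatives. They give $r$ nested ovals without inflection
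points.

A point of such an oval is sextactic if and only if the Wronskian of
$$1,\quad x,\quad y,\quad x^2-y^2,\quad 2xy,\quad Q/\varepsilon$$
along the oval vanishes there. As $\varepsilon\to0$, these functions tend to
$1$, $\cos t$, $\sin t$, $\cos2t$, $\sin2t$, $u_i$. Their Wronskian tends to
a non-zero constant multiple of $Du_i$. So for small $\varepsilon$ the
Wronskians have at least $N(P)$ sign changes in total. Fix such an
$\varepsilon$, and perturb the equation slightly to that of a non-singular
curve of degree $d$. The ovals and the sign changes persist.
\end{proof}

\subsection{Sums with Many Sign Changes}\label{s4.2}
Put $\kappa(t)=\sin^{-6}(t/2)$. A direct calculation gives
\begin{equation}\label{cot}
D\cot(t/2)=-\tfrac{15}4\,\kappa(t).
\end{equation}

A {\it signed set\/} consists of distinct points $t_1,\dots,t_n$ of the
circle and non-zero real numbers $\sigma_1,\dots,\sigma_n$, of which only
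the signs matter. A {\it rich function\/} for it is a sum
$$G(t)=\sum_{j=1}^ne_j\,\kappa(t-t_j),\qquad e_j\sigma_j<0,$$
with at least $2n-2$ sign changes. Note that $G$ does not change sign at its
poles. By \eqref{cot},
\begin{equation}\label{primitive}
G=Dv,\qquad v=\sum_{j=1}^nc_j\cot\frac{t-t_j}2,\qquad c_j\sigma_j>0 .
\end{equation}

Call a signed set {\it good\/} if it has two rich functions $G$ and
$\tilde G$ with the following property. There are four cyclically ordered
points $s_1,\dots,s_4$ outside the set such that the numbers $G(s_i)$
alternate in sign and $G(s_i)\tilde G(s_i)<0$ for each $i$. A good set
remains good when its points are moved slightly.

\begin{lemma}\label{L6}
Suppose that $n$ is even and the signs of the $\sigma_j$ alternate around
the circle. Then the signed set has a rich function. If $n\ge6$, it is good.
\end{lemma}

\begin{proof}
After a rotation, we may assume that $-\pi<t_1<\dots<t_n<\pi$. Put
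$x=\tan(t/2)$ and $x_j=\tan(t_j/2)$. Then
$$\kappa(t-t_j)=(1+x^2)^3(1+x_j^2)^3(x-x_j)^{-6}.$$
So it suffices to consider sums $g(x)=\sum b_j(x-x_j)^{-6}$. For $x>x_n$,
$$g(x)=\frac1{120}\int_0^\infty\lambda^5e^{-\lambda x}
\sum_jb_je^{\lambda x_j}\,d\lambda .$$
By Laguerre's extensions of the Descartes rule
\cite[Part V, Problems 77 and 80]{PS}, the number of zeros of a non-zero $g$
in $(x_n,\infty)$, counted with multiplicities, is at most the number of
sign changes in $b_1,\dots,b_n$.

Choose $\xi_1<\dots<\xi_{n-1}$ in $(x_n,\infty)$, and a non-zero $g$
vanishing at these points. By the rule just quoted, the $b_j$ are non-zero
and alternate in sign. Moreover, the $\xi_i$ are simple zeros and are the
only zeros in $(x_n,\infty)$. Replacing $g$ by $-g$ if necessary, we get
$b_j\sigma_j<0$ for all $j$. The function $g$ changes sign at each $\xi_i$
and in each interval $(x_j,x_{j+1})$. So it gives a rich function $G$.

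Let $n\ge6$. Construct $\tilde G$ in the same way from points
$\tilde\xi_i$ slightly to the right of the $\xi_i$. Both functions have the
sign of $-\sigma_n$ just to the right of $x_n$. Hence the points $s_i$ can
be taken between $\xi_i$ and $\tilde\xi_i$ for $i=1,\dots,4$.
\end{proof}

\subsection{Adding a Conic}\label{s4.3}
Let $P$ be a model of degree $d$, and let $\psi$ be a real trigonometric
polynomial of degree at most 2. Then $P(t,\psi(t))$ is a trigonometric
polynomial of degree at most $d$. So if it is not zero, it has at most $2d$
roots.

Suppose that the graph of $\psi$ crosses the graphs of the roots of $P$
transversally at $2d$ points, lying over $t_1,\dots,t_{2d}$. There are then
no other common points. If $u_i$ is the root crossed over $t_j$, put
$\sigma_j=(\psi-u_i)'(t_j)$. Call $\psi$ {\it admissible\/} for $P$ if
\begin{itemize}
\item[(a)] $\sigma_j\,Du_i(t_j)<0$ at each crossing;
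\item[(b)] the signed set $(t_j,\sigma_j)$ is good.
\end{itemize}

We will use the formula
\begin{equation}\label{hyperbola}
\frac{d^5}{dx^5}\sqrt{1+x^2}=\frac{15x(3-4x^2)}{(1+x^2)^{9/2}} .
\end{equation}

\begin{lemma}\label{L7}
Let $P$ be a model of degree $d$ having an admissible polynomial. Then there
is a model $P_\eta$ of degree $d+2$ having an admissible polynomial, such
that
$$N(P_\eta)\ge N(P)+20d-2 .$$
\end{lemma}

\begin{proof}
Let $\psi$ be admissible, and put $n=2d$. Take $G$, $\tilde G$ and
$s_1,\dots,s_4$ from condition (b), and write $G=Dv$ as in
\eqref{primitive}. The poles of $v$ are roots of $P(t,\psi(t))$. Hence
$R(t)=v(t)P(t,\psi(t))$ is a trigonometric polynomial of degree at most $d$.
For small $\eta>0$ put
$$P_\eta=(u-\psi)P-\eta R .$$
Its coefficients have the degrees required of a model of degree $d+2$.

{\it The roots are real and distinct.\/}
Near the crossing over $t_j$, write $P=(u-u_i)P_1$ with $P_1\ne0$. The
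equation $P_\eta=0$ becomes
\begin{equation}\label{node}
(u-\psi)(u-u_i)=\eta R/P_1 .
\end{equation}
At the crossing, $R/P_1=2c_j\sigma_j>0$. For $t$ near $t_j$, the left side
of \eqref{node} is therefore smaller than the right side at $u=\psi(t)$. It
is larger at a small fixed distance above and below this point. So there are
two distinct real roots near the crossing. All other roots are perturbations
of simple real roots of $(u-\psi)P$. Thus $P_\eta$ is a model.

{\it Counting the sign changes.\/}
Surround each crossing by a small disk over which neither $Du_i$ nor $G$ has
zeros. Outside these disks, the curve $P_\eta=0$ consists of two kinds of
arcs. On the arcs close to the graphs of the $u_i$, we have $Du\to Du_i$ as
$\eta\to0$. They carry at least $N(P)$ sign changes. On the arcs close to
the graph of $\psi$, we have $u=\psi+\eta v+O(\eta^2)$, and so
$Du/\eta\to G$. They carry at least $2n-2$ sign changes.

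Inside the disk over $t_j$, substitute $t=t_j+\sqrt\eta\,\xi$ and
$u=\psi(t)+\sqrt\eta\,U$. As $\eta\to0$, equation \eqref{node} tends to that
of the hyperbola
$$U(U+\sigma_j\xi)=2c_j\sigma_j .$$
On its two branches, $\eta^2Du$ tends to $d^5U/d\xi^5$, uniformly for
bounded $\xi$. By \eqref{hyperbola}, each branch carries three sign changes.

Two of the four ends of the hyperbola follow the graph of $u_i$. Along them,
$U=-\sigma_j\xi-2c_j/\xi+\dots$, so $d^5U/d\xi^5\sim240c_j/\xi^6$ has the
sign of $\sigma_j$. By (a), $Du$ has the opposite sign where the
corresponding two arcs leave the disk. This gives two more sign changes.
Each disk thus contains at least 8, and
$$N(P_\eta)\ge N(P)+(2n-2)+8n=N(P)+20d-2 .$$

{\it The next admissible polynomial.\/}
The function
$$\chi(t)=\pm\prod_{i=1}^4\sin\frac{t-s_i}2$$
is a trigonometric polynomial of degree 2. The signs of the $G(s_i)$
alternate, so we can choose the sign of $\chi$ to have $\chi'(s_i)G(s_i)<0$
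for all $i$.

Add the pairs $(s_i,\chi'(s_i))$ to the signed set $(t_j,\sigma_j)$. We
claim that the enlarged set is good. For $\mu>0$ put
$$G_\mu=\tilde G+\mu\sum_{i=1}^4\sgn G(s_i)\,\kappa(t-s_i).$$
Its coefficients have the signs required for the enlarged set. For small
$\mu$, it keeps the sign changes of $\tilde G$. It also acquires two more
near each $s_i$, because $G(s_i)\tilde G(s_i)<0$. Hence $G_\mu$ is rich for
all small $\mu$. Fix such a $\mu$. Choose $s_i'\ne s_i$ so close to $s_i$
that $G_\mu(s_i')$ has the sign of $G(s_i)$ and $\tilde G(s_i')$ has the
opposite sign. If $\mu'>0$ is small enough, then
$G_\mu(s_i')G_{\mu'}(s_i')<0$ for all $i$. This proves the claim.

Now put $\psi_1=\psi+\tau\chi$ with small $\tau>0$. The graph of $\psi_1$
crosses the graphs of the $u_i$ transversally at $n$ points close to the old
crossings. It also crosses the graph of $\psi$ transversally over
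$s_1,\dots,s_4$. Since $\chi(t_j)\ne0$, none of these $n+4$ points is a node
of the curve $(u-\psi)P=0$.

Fix $\tau$ and then take $\eta$ small enough. The graph of $\psi_1$ crosses
the curve $P_\eta=0$ transversally at $n+4=2(d+2)$ nearby points. Their
signed set is close to the enlarged set and has the same signs, so (b)
holds. At the first $n$ points, (a) holds by continuity. At the other four,
$Du$ has the sign of $G(s_i)$ and $(\psi_1-u)'$ has the sign of
$\chi'(s_i)$, so (a) holds there too. Thus $\psi_1$ is admissible for
$P_\eta$.
\end{proof}

\subsection{Degrees Three and Four}\label{s4.4}

\begin{lemma}\label{L8}
There are a model of degree 3 with $N\ge6$ and a model of degree 4 with
$N\ge36$, each having an admissible polynomial.
\end{lemma}

\begin{proof}
In degree 3 take $P=u-\cos3t$ and $\psi=0$. The root $u_1=\cos3t$ satisfies
$Du_1=40u_1'$, so $N(P)=6$. There are six crossings, with
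$\sigma_j=-u_1'(t_j)$. Hence (a) holds, and (b) follows from Lemma \ref{L6}.

In degree 4, let $t_1,\dots,t_4$ be the roots of $\sin2t$, and put
$\sigma_j=2\cos2t_j$. By Lemma \ref{L6}, this signed set has a rich function
$G=Dv$. The trigonometric polynomial $R=2v\sin2t$ has degree at most 2, and
$R_j=R(t_j)=4c_j\sigma_j>0$. So for small $\eta>0$
$$P=u^2-\sin^22t-\eta R$$
is a model. Its roots are $\pm u_+$, where $u_+=\sqrt{\sin^22t+\eta R}$.

Away from the $t_j$ we have $u_+=\pm(\sin2t+\eta v)+O(\eta^2)$, and hence
$Du_+/\eta\to\pm G$. This gives six sign changes. Near $t_j$, substitute
$t=t_j+\frac12\sqrt{\eta R_j}\,x$. Then $u_+/\sqrt{\eta R_j}$ tends to
$\sqrt{1+x^2}$ with all derivatives, uniformly for bounded $x$. By
\eqref{hyperbola}, this gives three sign changes near each $t_j$. Thus each
root contributes at least 18, and $N(P)\ge36$.

Choose a trigonometric polynomial $\psi_0$ of degree at most 2 with
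$\psi_0(t_j)=\sqrt{5R_j/4}$ for $j=1,\dots,4$. Put
$\psi=\sqrt\eta\,\psi_0$. In the coordinate $x$ near $t_j$, the function
$\psi/\sqrt{\eta R_j}$ tends to the constant $\sqrt{5/4}$. So the graph of
$\psi$ crosses that of $u_+$ transversally near $x=\pm\frac12$, which makes
eight crossings in all. At each of them, $(\psi-u_+)'$ has the sign of $-x$,
while $Du_+$ has the sign of $x$ by \eqref{hyperbola}. Hence (a) holds. The
eight signs alternate, so (b) follows from Lemma \ref{L6}.
\end{proof}

\section{Proof of the Main Result}\label{s5}

\subsection{The Inequality}\label{s5.1}
Consider the oriented graph $\Gamma$ of Section \ref{s3.1}. Let $e(v)$ be
the valence of a vertex $v$. There are no isolated vertices, since the
points of $\Sigma$ have non-zero indices. The edges divide a neighborhood of
$v$ into $e(v)$ sectors. Call a sector {\it passing\/} if one of its sides
is incoming and the other is outgoing, and {\it reversing\/} otherwise. By
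Lemma \ref{L3}, reversing sectors occur only at $\Sigma$.

Give weight $\frac12$ to each reversing sector, weight 1 to each passing
sector at a point of $\Sigma$, and weight 0 to all other sectors.

Let a component of $\ca\sminus\Gamma$ be a disk, and walk around its
boundary. The walk switches between following and opposing the orientation
of the edges exactly at the reversing sectors. So the disk has an even
number of reversing sectors. If it has none, its boundary is a directed
closed walk. By Lemma \ref{L3}, the disk then has a passing sector at a
point of $\Sigma$. In either case, its sectors have total weight at least 1.

Every other component of $\ca\sminus\Gamma$ has non-positive Euler
characteristic. So the Euler characteristic of $\ca\sminus\Gamma$ does not
exceed the total weight of all sectors. If $v\in\Sigma$ has $n(v)$ passing
sectors, the weight at $v$ is $\frac12(e(v)+n(v))$. The Euler characteristic
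of $\Gamma$ is $\sum_v(1-\frac12e(v))$, and that of $\ca$ is $-d(d-3)$.
Therefore
\begin{equation}\label{euler}
-d(d-3)\le\sum_{v\notin\Sigma}\Bigl(1-\frac{e(v)}2\Bigr)
+\sum_{v\in\Sigma}\Bigl(1+\frac{n(v)}2\Bigr).
\end{equation}

By Lemma \ref{L3}, every vertex outside $\Sigma$ has even valence, so all
terms of the first sum are non-positive. By Lemma \ref{L1}, a real sextactic
point of multiplicity $m$ has valence $2m+2$. Hence the first sum is at most
$-s(A)$.

Each passing sector has one incoming and one outgoing side. So $n(v)/2$ is
at most the number of incoming edges at $v$, and at most the number of
outgoing ones. By Lemma \ref{L4}, the second sum in \eqref{euler} is at most
$$\#\Sigma_1+\#\Sigma_2+\sum_{v\in\Sigma_3}\bigl(2k(v)-1\bigr).$$
Formulas \eqref{plucker} and \eqref{klein} give
$$\#\Sigma_1+\sum_{v\in\Sigma_3}k(v)\le3d(d-2),\qquad
\#\Sigma_2+\sum_{v\in\Sigma_3}k(v)\le d(d-2).$$
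Since $\#\Sigma_3=\iota(A)$, the second sum is at most $4d(d-2)-\iota(A)$.
Thus
$$s(A)+\iota(A)\le d(d-3)+4d(d-2)=d(5d-11).$$

\subsection{The Maximum}\label{s5.2}
When $d$ increases by 2, the number $d(5d-11)$ increases by $20d-2$. Its
values at $d=3$ and $d=4$ are 12 and 36. So Lemmas \ref{L8}, \ref{L7} and
\ref{L5} provide a non-singular real curve of each degree $d\ge3$ whose
ovals carry at least $d(5d-11)$ distinct sextactic points if $d$ is even,
and at least $d(5d-11)-6$ if $d$ is odd. For even $d$, this matches
\eqref{main}.

For odd $d$, every non-singular real curve of degree $d$ has a
non-contractible component. A non-contractible smooth simple closed curve in
$\rpp$ other than a line has at least three inflection points, by the
theorem of M\"obius \cite[Theorem 2.1]{TU}. It also has at least three
sextactic points \cite[Theorem 1.1]{TU}. The first fact and \eqref{main}
give $s(A)\le d(5d-11)-3$. By the second, the curves constructed above
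attain this bound.
\qed

\end{document}
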